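\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}

\begin{document}

\title[Moduli of covers with arbitrary monodromy]{The number of moduli of covers of the projective line with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every component of a Hurwitz space of non-composed degree $k$ covers of $\PP^1$, the general fiber of the map to $\cM_g$ has dimension at most $\max\{0,\rho(g,1,k)\}$, whatever the ramification and the monodromy group. In particular, if the Brill-Noether number is not positive, the curves carrying such a cover with $r$ branch points depend on exactly $r-3$ moduli. This extends Segre's count for simple covers to arbitrary monodromy, and replaces the quadratic bound on the genus given by the Castelnuovo-Severi inequality with the optimal linear one.

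In the second part we allow any Brill-Noether number. For doubly transitive monodromy, we prove that every component is dominant or generically finite over $\cM_g$, as predicted by Zariski's count, as soon as $|r-3g|$ exceeds an explicit bound depending only on the number of sheets moved by the local monodromies.
\end{abstract}

\maketitle

\section{Introduction}

A cover of $\PP^1$ with $r$ branch points moves in a family of dimension $r-3$. Zariski \cite{Zar} used this count to show that the general curve of genus $g>6$ has no map to $\PP^1$ with solvable monodromy, and it is also the starting point of the classification of the monodromy groups of functions on the general curve \cite{GM,GS}. The converse problem is to decide when the count is sharp, that is, when a component of a Hurwitz space of non-composed covers has an image of dimension $\min\{r-3,3g-3\}$ in $\cM_g$. Zariski conjectured that the image is dense whenever the count allows it. This has exceptions (see \cite{Fr}, \cite[\S 1]{MV} and Example \ref{ex:dihedral}), and the dimension of the image, called the {\it moduli dimension} in \cite{Fr}, is unknown in general.

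For simple covers the count is sharp by the work of Segre \cite{Seg} and Arbarello and Cornalba \cite{AC}. Magaard and V\"olklein \cite{MV} found dominant components for covers whose local monodromies are $3$-cycles or double transpositions. Knutsen and Torelli \cite{KT} treated covers with a single ramification point over each branch point and at least $2g$ simple branch points, and found a component with the expected behavior. These results rest on the irreducibility of the Hurwitz space or on a degeneration to an explicit cover. For arbitrary ramification the components are not classified, and even nonemptiness is open in general, cf.\ \cite{EKS,SWZ}. The only general result we know that applies to all of them is the Castelnuovo-Severi inequality, which gives generic finiteness for non-composed covers of degree $k$ when $g>(k-1)^2$. (For rational curves with marked points, bounds on the rank of the analogous map are studied in \cite{Fi}.)

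Our first main result solves the problem whenever the Brill-Noether number $\rho(g,1,k)=2k-2-g$ is not positive. In Theorem \ref{thm:BN} we prove that a component of a Hurwitz space can have positive dimensional general fibers over $\cM_g$ only if its covers factor through a cover with positive Brill-Noether number, and that this number bounds the dimension of the fibers. Hence {\it every} component of non-composed covers with $g\geq 2k-2$ has moduli dimension $r-3$ (Corollary \ref{cor:BN}). Both the bound on the fibers and the range $g \geq 2k-2$ are optimal.

The second main result, Theorem \ref{thm:small}, has no restriction on the Brill-Noether number and includes the dominance statement of Zariski. It applies to every component with doubly transitive monodromy, provided that $r$ is not too close to $3g$. For instance, if all local monodromies but one move at most $m$ sheets, then the count is sharp as soon as $|r-3g|\geq m^3/2$. No simple branch point is needed, and ramification points may be marked, as in \cite{KT}.

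The proofs use no degeneration. In \S \ref{sec:algebra} we express the differential of the map to $\cM_g$ through a vector bundle on $\PP^1$, and we then study its splitting type by differentiating sections with respect to the branch points. The idea of constraining a Harder-Narasimhan filtration by isomonodromic deformation is that of Landesman and Litt \cite{LL}, and the function field generated by a map and its first order variations appears in \cite{AC}. For Theorem \ref{thm:BN} we combine these ideas with the ring structure of the bundle and with an estimate for the norms of certain minors. The proof of Theorem \ref{thm:small} is modeled on that of the Grauert-M\"ulich theorem.

The two theorems do not settle Zariski's problem completely; what is left open is stated in Remark \ref{rem:open}. Precise statements and notation follow in \S \ref{sec:setting}.

\section{Setting and main results}\label{sec:setting}

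We work over $\CC$. Unless otherwise stated, $g,k,r,n$ are integers with
\[ g\geq 2, \quad k\geq 2, \quad r\geq 3, \quad n \geq 0. \]

\subsection{Hurwitz spaces and their expected number of moduli}

Consider covers $f:X\to\PP^1$ of degree $k$, where $X$ is a smooth connected projective curve of genus $g$, with exactly $r$ ordered branch points and with $n$ distinct marked ramification points. Up to isomorphisms of source and target, they are parametrized by a Hurwitz space, which is \'etale over $\cM_{0,r}$ as a stack. Throughout the paper $\cH$ denotes an arbitrary irreducible component of this space, and
\[ \pi:\cH\longrightarrow \cM_{g,n} \]
is the map retaining the pointed source curve. The ramification profiles and the monodromy group $G\subset S_k$ are constant on $\cH$. The covers are {\it non-composed} if they do not factor into two maps of degrees larger than one, or equivalently if $G$ is primitive.

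Let $\phi(\cH)$ be the dimension of the general fiber of $\pi$ over its image, and let $c(\cH)$ be the codimension of the image. Since $\dim\cH=r-3$, we have
\begin{equation}\label{eq:index}
 \phi(\cH)-c(\cH)=r-3g-n.
\end{equation}
We say that $\cH$ {\it has the expected number of moduli} if one of $\phi(\cH)$ and $c(\cH)$ is zero. This means that $\pi$ is dominant if $r\geq 3g+n$ and generically finite if $r\leq 3g+n$. For the covers considered in \cite{KT}, the right hand side of \eqref{eq:index} is the adjusted Brill-Noether number $\widetilde\rho$.

The following well-known example shows that being non-composed is not enough.

\begin{example}\label{ex:dihedral}
Six reflections with product one that generate the dihedral group of order $10$ in $S_5$ define non-composed covers with $k=5$, $g=2$ and $r=6=3g$. The components of $X\times_{\PP^1}X$ give the Jacobian of $X$ real multiplication by $\QQ(\sqrt5)$. Hence $\cH$ does not dominate $\cM_2$.
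\end{example}

\subsection{A Brill-Noether bound for arbitrary monodromy}

The first theorem makes no assumption on the covers.

\begin{thm}\label{thm:BN}
Let $n=0$ and assume that $\phi(\cH)>0$. Then the covers in $\cH$ factor as $X\to Y\to\PP^1$, possibly with $Y=X$, where $Y\to \PP^1$ has degree $k'\geq2$, the curve $Y$ has genus $g'\geq 0$, and
\[ \phi(\cH)\leq\rho(g',1,k')=2k'-2-g'. \]
\end{thm}

\begin{cor}\label{cor:BN}
Let $\cH$ be any component parametrizing non-composed covers. Then
\[ \phi(\cH)\leq\max\{0,\rho(g,1,k)\}. \]
In particular, if $g\geq 2k-2$, then $\cH$ has the expected number of moduli, and its images in $\cM_{g,n}$ and in $\cM_g$ have dimension $r-3$.
\end{cor}

\begin{remark}\label{rem:sharp}
Simple covers have $r=2g+2k-2$, whence $r-3g=\rho(g,1,k)$. By \eqref{eq:index}, they attain the bound of Corollary \ref{cor:BN} for all $g$ and $k$ when $n=0$. Thus neither the bound nor the range $g\geq2k-2$ can be improved in terms of $g$ and $k$.
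\end{remark}

Theorem \ref{thm:BN} and Corollary \ref{cor:BN} are proved in \S \ref{sec:proofBN}.

\subsection{Covers with small local monodromies}

Let $m_i\geq 2$ be the number of sheets moved by the monodromy around the $i$th branch point, that is, the sum of the indices of the ramification points above it. We number the branch points so that $m_1\leq\cdots\leq m_r$, and we set
\begin{equation}\label{eq:N}
 N:=m_{r-1}\binom{m_1-1}{2}.
\end{equation}
This number does not depend on the profile over the last branch point, and it does not involve $g$ or $k$.

\begin{thm}\label{thm:small}
Assume that $G$ is doubly transitive. If $\cH$ does not have the expected number of moduli, then $\phi(\cH)\leq N$ and $c(\cH)\leq N$. In particular:
\begin{itemize}
\item[(i)] if $r\geq 3g+n+N$, then $\pi:\cH\to\cM_{g,n}$ is dominant;
\item[(ii)] if $r\leq 3g+n-N$, then $\pi:\cH\to\cM_{g,n}$ is generically finite.
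\end{itemize}
\end{thm}

\begin{remark}
The main content of the theorem is the case $m_1\geq3$, where there is no simple branch point. For example, $N=12$ if all local monodromies are double transpositions. In the extreme case $m_1=2$ we have $N=0$. Since a primitive group containing a transposition is the full symmetric group, this case includes the non-composed covers in the range studied in \cite{KT}.
\end{remark}

Theorem \ref{thm:small} is proved in \S \ref{sec:proofsmall}.

\begin{remark}\label{rem:open}
For $g<2k-2$ we do not determine the moduli dimension if $|r-3g-n|<N$, or if $G$ is primitive without being doubly transitive. In particular, we do not decide whether every component with $r=3g$, $n=0$ and monodromy $A_k$ or $S_k$ dominates $\cM_g$.
\end{remark}

\section{A sheaf of algebras computing the differential}\label{sec:algebra}

Let $b_1,\ldots,b_r$ be independent variables, let $\KK$ be an algebraic closure of $\CC(b_1,\ldots,b_r)$, and let $z$ be the coordinate on $\PP^1=\PP^1_\KK$. Let $f:X\to\PP^1$ be a connected cover of degree $k$ over $\KK$, of any genus $g\geq0$, whose branch points are among the $b_i$. Let $P$ be a set of marked ramification points, and put $\chi_p=1$ if $p\in P$ and $\chi_p=0$ otherwise. For a point $p$ over $b_i$, of ramification index $e_p$, we identify the completed local ring with $\KK[[t_p]]$, where
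\[ t_p^{e_p}=z-b_i. \]

\begin{defn}\label{def:A}
Let $\cA\subset f_*\cO_X$ be the sheaf of functions $u$ satisfying the following condition at each branch point $b_i$: there is a constant $\lambda_i\in\KK$ such that
\[ u-\lambda_i\in t_p^{\,e_p-1+\chi_p}\,\KK[[t_p]] \quad\text{for all $p$ over $b_i$ with $e_p\geq2$.} \]
\end{defn}

There is no condition at the unramified points. The sheaf $\cA$ is a sheaf of $\cO_{\PP^1}$-algebras, locally free of rank $k$. The trace splits it as
\[ \cA=\cO_{\PP^1}\oplus\cN, \qquad \cN:=\cA\cap\ker\Tr. \]
Twists are taken at infinity, so that the sections of $\cA(m):=\cA(m\cdot\infty)$ are elements of $\KK(X)$.

The derivations $\partial/\partial z$ and $\partial/\partial b_i$ of $\CC(b_1,\ldots,b_r,z)$ extend uniquely to commuting derivations $\partial_z$ and $\partial_i$ of the algebraic extension $\KK(X)$. They commute with the trace, and they preserve the local rings of $X$ at the points where $f$ is \'etale. At a point $p$ over $b_i$, writing $t=t_p$ and $e=e_p$, they act term by term according to
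\begin{equation}\label{eq:der}
\begin{aligned}
 \partial_z(\lambda t^l)&=\tfrac le\,\lambda t^{l-e}, \qquad
 \partial_i(\lambda t^l)=\partial_i(\lambda)\,t^l-\tfrac le\,\lambda t^{l-e},\\
 \partial_j(\lambda t^l)&=\partial_j(\lambda)\,t^l \quad\text{for } j\neq i,
\end{aligned}
\end{equation}
for $\lambda\in\KK$. Over infinity, each $\partial_i$ acts on the coefficients of the expansions in $1/z$. We immediately obtain:

\begin{lemma}\label{lem:der}
The derivation $\partial_i$ preserves $\cA(m)$ away from $b_i$. If $u\in H^0(\cA(m))$, then $(z-b_i)\partial_iu$ belongs to $H^0(\cA(m+1))$ and vanishes at every point over $b_i$. \qed
\end{lemma}

The link with moduli is the following form of the standard deformation theory of covers.

\begin{lemma}\label{lem:KS}
If $(f,P)$ is a geometric generic point of $\cH$, then
\[ \phi(\cH)=h^0(\cN(2)) \quad\text{and}\quad c(\cH)=h^1(\cN(2)). \]
\end{lemma}

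\begin{proof}
Let $T\cong\cO(2)$ be the tangent bundle of $\PP^1$ and let $R$ be the ramification divisor. The differential of $f$ identifies $T_X(-P)$ with $(f^*T)(-R-P)$. Hence the constants $\lambda_i$ of Definition \ref{def:A} give an exact sequence
\[ 0\longrightarrow f_*T_X(-P)\longrightarrow\cA\otimes T\longrightarrow\bigoplus_{i=1}^rT|_{b_i}\longrightarrow0. \]
Move each $b_i$ with velocity $\lambda_i$. The resulting deformation of $(X,P)$ is trivialized away from the ramification points by keeping $z$ fixed, and near a ramification point $p$ over $b_i$ by keeping $t_p$ fixed. The two trivializations differ by the vector field $\lambda_i\partial_z$. Thus the coboundary map
\[ \bigoplus_i T|_{b_i}\longrightarrow H^1(T_X(-P)) \]
is the Kodaira-Spencer map, up to sign. Since $H^0(T_X(-P))=0$, its kernel and cokernel are $H^0(\cA(2))$ and $H^1(\cA(2))$, of dimensions $3+h^0(\cN(2))$ and $h^1(\cN(2))$. By generic smoothness, its rank is $\dim\pi(\cH)=r-3-\phi(\cH)$. The result follows.
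\end{proof}

\section{Proofs of Theorem \ref{thm:BN} and Corollary \ref{cor:BN}}\label{sec:proofBN}

We keep the notation of \S \ref{sec:algebra}, with $P=\emptyset$. The genus $g\geq 0$ is arbitrary, and the index $i$ runs over those $b_i$ that are branch points of $f$. The theorem will follow from:

\begin{prop}\label{prop:key}
Assume that $k\geq2$ and that $H^0(\cA(2))$ generates the field $\KK(X)$ over $\KK(z)$. Then $h^0(\cN(2))\leq 2k-2-g$.
\end{prop}

Write $\cN=\bigoplus_{j=1}^{k-1}\cO(-a_j)$. For $m\in\{3,6\}$ set
\[ \cG_m:=\cO\oplus\bigoplus_{a_j\leq m}\cO(-a_j)\subset\cA, \qquad h_m:=\#\{j \mid a_j\leq m\}, \qquad d_m:=\sum_{a_j\leq m}a_j. \]
Then $\cG_m$ is a direct summand of $\cA$ of rank $h_m+1$, and $H^0(\cA(m))=H^0(\cG_m(m))$. With $\phi:=h^0(\cN(2))=\sum_{a_j\leq3}(3-a_j)$, we have
\begin{equation}\label{eq:degrees}
 d_3=3h_3-\phi \quad\text{and}\quad d_6\leq d_3+6(h_6-h_3).
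\end{equation}
We will bound $d_3$ and $d_6$ from below by counting zeros of determinants.

\subsection{Norms of minors}

Let $Z\to\PP^1$ be the Galois closure of $f$, with group $G$. Let $\Sigma$ be the set of the $k$ embeddings of $\KK(X)$ into $\KK(Z)$ over $\KK(z)$, on which $G$ acts transitively. For each $i$ choose a point of $Z$ over $b_i$, and let $\ord_i$ be its valuation, normalized by $\ord_i(z-b_i)=1$. Each $\sigma\in\Sigma$ then determines a point $p\in X$ over $b_i$, and we set
\[ \omega_i(\sigma):=1-\frac1{e_p}. \]
A given point $p$ arises from exactly $e_p$ embeddings. Therefore, by Riemann-Hurwitz,
\begin{equation}\label{eq:RH}
 \sum_i\sum_{\sigma\in\Sigma}\omega_i(\sigma)=2k+2g-2.
\end{equation}
By Definition \ref{def:A},
\begin{equation}\label{eq:weights}
 \ord_i(\sigma u)\geq\omega_i(\sigma) \quad\text{if $u\in\cA_{b_i}$ vanishes at the ramification points over $b_i$.}
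\end{equation}

Choose a basis $u_0=1,u_1,\ldots,u_{h_m}$ of $\cG_m$ over $\KK[z]$ adapted to the splitting, so that the element corresponding to $\cO(-a_j)$ lies in $H^0(\cA(a_j))$. For a subset $J\subset\Sigma$ with $h_m+1$ elements, define, up to sign,
\[ \Delta_{m,J}:=\det(\sigma u_j)_{\sigma\in J,\;0\leq j\leq h_m}\in\KK(Z). \]
Its rows are indexed by $J$. The number $\ord_i\Delta_{m,J}$ may be computed from any basis of the stalk of $\cG_m$ at $b_i$.

\begin{lemma}\label{lem:norm}
There is a subset $J\subset\Sigma$ with $h_m+1$ elements such that
\[ \frac1{|G|}\sum_{\gamma\in G}\sum_i\ord_i\Delta_{m,\gamma J}\leq d_m. \]
\end{lemma}

\begin{proof}
The $u_j$ are linearly independent over $\KK(z)$, and $\KK(X)\otimes_{\KK(z)}\KK(Z)\cong\KK(Z)^\Sigma$. Hence $\Delta_{m,J}\neq0$ for some $J$. This function is regular over the affine line and has poles of order at most $d_m$ over infinity, where $Z$ is unramified. Its norm
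\[ \prod_{\gamma\in G}\gamma(\Delta_{m,J})=\pm\prod_{\gamma\in G}\Delta_{m,\gamma J} \]
is therefore a nonzero polynomial in $z$ of degree at most $|G|\,d_m$. Counting its zeros at the $b_i$ gives the result.
\end{proof}

\subsection{The local estimates}

We now use the hypothesis of Proposition \ref{prop:key} and the independence of the branch points.

\begin{lemma}\label{lem:U}
For each $i$ there is a section $U_i\in H^0(\cA(3))$ that vanishes at every point over $b_i$ and does not belong to $(z-b_i)\cA_{b_i}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:der} we may take $U_i=(z-b_i)\partial_iu$ for a suitable $u\in H^0(\cA(2))$, unless $H^0(\cA(2))$ is stable under $\partial_i$. Suppose that it is stable, and let $p$ be a ramification point over $b_i$. Since $H^0(\cA(2))$ generates $\KK(X)$ over $\KK(z)$, it contains an element $u$ whose expansion at $p$ is not a series in $t_p^{e_p}$. Let $l$ be the smallest exponent in this expansion that is not divisible by $e_p$. By \eqref{eq:der}, the corresponding exponent for $\partial_i^su$ is $l-se_p$. This is negative for large $s$, whereas sections of $\cA(2)$ are regular at $p$, a contradiction.
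\end{proof}

Fix such sections, and set
\[ \alpha_i:=\min_{\sigma\in\Sigma}\ord_i(\sigma U_i). \]
This number appears with opposite signs in the next two estimates.

\begin{lemma}\label{lem:local}
For every $i$ and all subsets $J\subset\Sigma$ of the appropriate size,
\begin{itemize}
\item[(i)] $\ord_i\Delta_{3,J}\geq\alpha_i$;
\item[(ii)] $\ord_i\Delta_{6,J}\geq\sum_{\sigma\in J}\omega_i(\sigma)-\alpha_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $U_i$ is a section of $\cG_3(3)$ with nonzero image in the fiber at $b_i$. It is therefore part of a basis of the stalk of $\cG_3$. All entries of the corresponding column have order at least $\alpha_i$, which proves (i).

For (ii), let $\omega<1$ be the largest of the numbers $\omega_i(\sigma)$, $\sigma\in\Sigma$. Take a basis $1,v_1,\ldots,v_{h_6}$ of the stalk of $\cG_6$ at $b_i$. After subtracting constants, we may assume that the $v_j$ vanish at the ramification points over $b_i$. Each term of the determinant has one entry equal to $1$, and the other entries satisfy \eqref{eq:weights}. Thus
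\begin{equation}\label{eq:first}
 \ord_i\Delta_{6,J}\geq\sum_{\sigma\in J}\omega_i(\sigma)-\omega.
\end{equation}
This proves (ii) if $\alpha_i\geq\omega$.

Assume that $\alpha_i<\omega$, and choose $\tau\in\Sigma$ with $\ord_i(\tau U_i)=\alpha_i$. Let $p$ be the point determined by $\tau$. The number $\alpha_i$ lies in $\frac1{e_p}\ZZ$, it satisfies $0<\alpha_i<1$, and it is at least $\omega_i(\tau)$ by \eqref{eq:weights}. Hence $p$ is a ramification point and
\begin{equation}\label{eq:half}
 \tfrac12\leq\omega_i(\tau)=\alpha_i<\omega<1.
\end{equation}

Since $\cA$ is a sheaf of algebras, $U_i^2$ belongs to $H^0(\cA(6))=H^0(\cG_6(6))$. We claim that $1$ and $U_i^2$ are linearly independent in the fiber of $\cA$ at $b_i$. As $U_i^2$ vanishes over $b_i$, a dependence would mean that $v:=U_i^2/(z-b_i)$ lies in $\cA_{b_i}$. If $\omega_i(\sigma)=\omega$, then $\ord_i(\sigma v)\geq2\omega-1>0$. So $v$ would vanish at one ramification point over $b_i$, hence at all of them. But
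\[ \ord_i(\tau v)=2\omega_i(\tau)-1<\omega_i(\tau), \]
which contradicts \eqref{eq:weights}. The claim follows.

We may therefore take $v_1=U_i^2$. The entries of this column satisfy
\[ \ord_i(\sigma U_i^2)\geq\omega_i(\sigma)+\alpha_i \quad\text{for all } \sigma\in\Sigma, \]
so the estimate \eqref{eq:first} improves by $\alpha_i$. Since $2\alpha_i\geq1>\omega$ by \eqref{eq:half}, we have $\alpha_i-\omega\geq-\alpha_i$, and (ii) follows.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Lemmas \ref{lem:norm} and \ref{lem:local}(i) give
\[ \sum_i\alpha_i\leq d_3. \]
Now let $J$ be as in Lemma \ref{lem:norm} for $m=6$. By transitivity, each $\sigma\in\Sigma$ belongs to $\gamma J$ for a proportion $(h_6+1)/k$ of the elements $\gamma\in G$. Hence Lemma \ref{lem:local}(ii) and \eqref{eq:RH} give
\[ \frac{h_6+1}{k}\,(2k+2g-2)-\sum_i\alpha_i\leq d_6. \]
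Adding the two inequalities and using \eqref{eq:degrees}, we find
\[ \frac{h_6+1}{k}\,(2k+2g-2)\leq d_3+d_6\leq6h_6-2\phi=6(h_6+1)-(6+2\phi). \]
Multiplying by $k/(h_6+1)$, which is at least $1$, we obtain
\[ 2k+2g-2\leq6k-(6+2\phi), \]
that is, $\phi\leq2k-2-g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
Let $f$ be a geometric generic point of $\cH$. By Lemma \ref{lem:KS}, the space $V:=H^0(\cA(2))$ has dimension $\phi(\cH)+3>3$, while $V\cap\KK(z)=H^0(\cO(2))$ has dimension $3$. Thus $V$ generates over $\KK(z)$ the function field of an intermediate curve $Y$, of degree $k'\geq2$ over $\PP^1$. The branch points of $Y\to\PP^1$ are among the $b_i$. Let $\cA_Y$ be the sheaf attached to this cover by Definition \ref{def:A}.

We claim that $V\subset H^0(\cA_Y(2))$. An element $u\in V$ is regular on $Y$ over the affine line and has poles of order at most $2$ over infinity. Let $y\in Y$ be a point over $b_i$ of index $e\geq2$, and let $p\in X$ be a point above $y$, of index $le$ over $\PP^1$. Then $u-\lambda_i$ vanishes to order at least $le-1$ at $p$. It therefore vanishes to order at least $e-1$ at $y$, which proves the claim.

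Proposition \ref{prop:key} now applies to $Y$, and yields
\[ \phi(\cH)\leq h^0(\cA_Y(2))-3\leq2k'-2-g'. \]
The factorization through $Y$ corresponds to a system of blocks for the monodromy group. Hence it exists, with the same $k'$ and $g'$, for every cover in $\cH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BN}]
Forgetting the markings is a finite map of Hurwitz spaces and cannot decrease $\phi$, so we may assume that $n=0$. For non-composed covers, the curve $Y$ of Theorem \ref{thm:BN} can only be $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:proofsmall}

Let $(f,P)$ be a geometric generic point of $\cH$, and assume that $G$ is doubly transitive. In this section we choose the coordinate so that $b_r=\infty$, and $\KK$ is an algebraic closure of $\CC(b_1,\ldots,b_{r-1})$. The sheaf $\cA$ is defined as before, with $t_p^{e_p}=1/z$ over infinity. Its definition does not depend on the coordinate, so Lemma \ref{lem:KS} remains valid. We have the derivations $\partial_z,\partial_1,\ldots,\partial_{r-1}$, and we set
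\[ D_0:=\partial_z+\sum_{j<r}\partial_j, \qquad D_1:=z\partial_z+\sum_{j<r}b_j\partial_j. \]

\subsection{The local structure}

Let $L\subset\KK(X)$ be the $\KK(z)$-vector space of functions of trace zero. It carries the nondegenerate pairing $(u,v)\mapsto\Tr(uv)$. Double transitivity enters only through the following fact.

\begin{lemma}\label{lem:irr}
The only $\KK(z)$-subspaces of $L$ stable under $\partial_z$ are $0$ and $L$.
\end{lemma}

\begin{proof}
Let $0\neq u\in L$. The $\KK$-span of the conjugates of $u$ is a nonzero quotient of the permutation representation of $G$ modulo its invariants. The latter is irreducible of dimension $k-1$. So $u$ has $k-1$ conjugates that are linearly independent over $\KK$, and their Wronskian is nonzero. Hence $u,\partial_zu,\ldots,\partial_z^{k-2}u$ form a basis of $L$.
\end{proof}

We use the pairing to view $\cN^\vee$ as a sheaf of elements of $L$. From now on, $\cE$ denotes either of the Serre dual bundles
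\[ \cN(2) \quad\text{and}\quad \cN^\vee(-4). \]
The theorem will follow from:

\begin{prop}\label{prop:gap}
If $H^1(\cE)\neq0$, then $h^0(\cE)\leq N$.
\end{prop}

\begin{lemma}\label{lem:structure}
Let $i<r$ and $w=z-b_i$.
\begin{itemize}
\item[(i)] The completion of $\cE$ at $b_i$ is a direct sum $E_i^0\oplus E_i'$ of free $\KK[[w]]$-modules, with $E_i'$ of rank $m_i-1$. Each summand has a basis of elements $v$ satisfying
\begin{equation}\label{eq:exponent}
 \partial_zv=-\partial_iv=\epsilon_v\,w^{-1}v, \qquad \partial_jv=0 \quad\text{for } j\neq i,
\end{equation}
with $\epsilon_v\in\QQ$. On $E_i^0$ all the exponents $\epsilon_v$ are zero. On $E_i'$ they satisfy $|\epsilon_v|<2$, and they are not all integers.
\item[(ii)] The derivation $\partial_i$ preserves $\cE$ away from $b_i$. The derivations $D_0$ and $D_1$ preserve $\cE$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $1_p$ be the idempotents of $\prod_{p\mapsto b_i}\KK[[t_p]]$, and let $1_R$ be the sum of those with $e_p\geq2$. Suppose first that $\cE=\cN(2)$. Let $E_i^0$ be spanned by the rational combinations of trace zero of $1_R$ and of the $1_p$ with $e_p=1$. Let $E_i'$ consist of the elements of the completion of $\cN$ that are supported at the ramification points. It is spanned by the monomials
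\[ t_p^l\,1_p \quad\text{with}\quad e_p\geq2, \quad e_p-1+\chi_p\leq l\leq2e_p-2+\chi_p, \quad l\neq e_p, \]
together with $w$ times the rational combinations of trace zero of the $1_p$ with $e_p\geq2$. Its rank is thus $m_i-1$. By \eqref{eq:der}, the exponents of these elements are $l/e_p\in(0,2)\setminus\{1\}$ and $1$, respectively.

The two summands are orthogonal for the trace pairing, and the derivations commute with the trace. So for $\cE=\cN^\vee(-4)$ we may take the dual bases, which have the opposite exponents.

(ii) This is clear away from the branch points. At $b_j$, for $j<r$, it follows from (i), since $D_0w=D_0v=0$, $D_1w=w$ and $D_1v=\epsilon_vv$ there. Over infinity the $\partial_j$ act on coefficients, $z\partial_z$ multiplies $t_p^l$ by $-l/e_p$, and $\partial_z=z^{-1}\cdot z\partial_z$. Near infinity these operators therefore preserve $\cN$, its dual and their twists.
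\end{proof}

We now concentrate on $b_1$, and write
\[ w:=z-b_1, \qquad \partial:=\partial_1, \qquad \nu:=m_1-1, \qquad W_s:=w^sE_1' \quad (s\geq0). \]
For $u\in L$, let $u'\in E_1'[w^{-1}]$ be its component in the decomposition of Lemma \ref{lem:structure}. The map $u\mapsto u'$ is $\KK(z)$-linear and commutes with all our derivations. Its image spans $E_1'[w^{-1}]$ over $\KK((w))$, so it is injective by Lemma \ref{lem:irr}. Set
\[ H_s:=\{u\in H^0(\cE) \mid u'\in W_s\}, \qquad \delta_s:=\dim H_s/H_{s+1}\leq\nu. \]
By injectivity, $H_s=0$ for large $s$, whence
\begin{equation}\label{eq:sum}
 h^0(\cE)=\sum_{s\geq0}\delta_s.
\end{equation}

For a basis element $v$ of $E_1'$ and $\lambda\in\KK$, we have
\begin{equation}\label{eq:leading}
 \partial_z(\lambda w^{s+1}v)\equiv-\partial(\lambda w^{s+1}v)\equiv(s+1+\epsilon_v)\,\lambda w^sv \pmod{W_{s+1}}.
\end{equation}
For $s\geq1$ the coefficient $s+1+\epsilon_v$ is nonzero. So both $\partial$ and $\partial_z$ induce $\KK$-linear isomorphisms $W_{s+1}/W_{s+2}\to W_s/W_{s+1}$. Since $\partial H_{s+1}\subset H_s$ by Lemma \ref{lem:structure}, it follows that
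\begin{equation}\label{eq:monotone}
 \delta_1\geq\delta_2\geq\delta_3\geq\cdots.
\end{equation}

\subsection{Two restrictions on the numbers $\delta_s$}

The first one comes from the residue theorem.

\begin{lemma}\label{lem:full}
If $\delta_s=\nu$ for some $s\geq0$, then $H^1(\cE)=0$.
\end{lemma}

\begin{proof}
By Serre duality, an element of $H^1(\cE)^\vee$ is a function $Q\in L$ such that $\Tr(Qu)\,dz$ is regular for every local section $u$ of $\cE$. Set
\[ F_{-1}:=E_1^0\oplus W_{s+1}, \qquad F_0:=E_1^0\oplus W_s, \qquad F_l:=F_0+\partial F_0+\cdots+\partial^lF_0. \]
By hypothesis $F_0=F_{-1}+H_s$. Since $\partial F_{-1}\subset F_0$, this gives
\[ F_l=F_{l-1}+\partial^lH_s \quad\text{for all } l\geq0. \]

We show by induction that $\Tr(QF_l)\subset\KK[[w]]$ for all $l\geq 0$. This holds for $l=0$. If $l\geq1$ and $u\in H_s$, then $wu\in F_{-1}$, so
\[ w\,\partial^lu=\partial^l(wu)+l\,\partial^{l-1}u\in F_{l-1}. \]
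By induction, the form $\Tr(Q\,\partial^lu)\,dz$ has at most a simple pole at $b_1$. It has no other pole, by Lemma \ref{lem:structure}(ii). It is therefore zero, which completes the induction.

Let $v$ be a basis element of $E_1'$ with $\epsilon_v\notin\ZZ$. Then $\partial^l(w^sv)\in F_l$ is a nonzero constant multiple of $w^{s-l}v$. As $l$ is arbitrary, $\Tr(Qv)=0$. By \eqref{eq:exponent}, the set of $u\in L$ with $\Tr(uv)=0$ is a $\KK(z)$-subspace stable under $\partial_z$. It is proper because the pairing is nondegenerate. Hence $Q=0$ by Lemma \ref{lem:irr}.
\end{proof}

The second restriction says that the sequence \eqref{eq:monotone} cannot stay long at an intermediate value.

\begin{lemma}\label{lem:window}
If $0<\delta<\nu$, then $\delta_s=\delta$ for at most $m_{r-1}-1$ integers $s\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, these integers form an interval $S$. Suppose that $S$ has at least $m_{r-1}$ elements, and let $a$ be the smallest one. We will construct a subspace of $L$ contradicting Lemma \ref{lem:irr}.

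By \eqref{eq:leading} and completeness, $\partial:W_{s+1}\to W_s$ is bijective for $s\geq1$. Let $I$ be its inverse. It is additive and $w$-adically continuous, and it satisfies
\begin{equation}\label{eq:parts}
 I(\lambda x)=\sum_{l\geq0}(-1)^l\,\partial^l(\lambda)\,I^{l+1}x \quad\text{for } \lambda\in\KK,\ x\in W_1.
\end{equation}
The operators $D_0$, $D_1$ and $\partial_j$, for $1<j<r$, preserve each $W_s$. Both $D_0$ and $\partial_j$ commute with $\partial$, while $\partial D_1=(D_1+1)\partial$. Hence
\begin{equation}\label{eq:commute}
 \partial_jI=I\partial_j, \qquad D_0I=ID_0, \qquad D_1I=I(D_1+1).
\end{equation}

{\bf Step 1: the subspaces $M_s$.} For $s\in S$, let $M_s\subset W_s$ be the closure of the $\KK$-span of the elements $I^lu'$, with $u\in H_s$ and $l\geq0$. Let $u_1,\ldots,u_\delta\in H_s$ represent any basis of $H_s/H_{s+1}$. We claim that $M_s$ equals the closed $\KK$-span $M'$ of the elements $I^lu_1',\ldots,I^lu_\delta'$, for $l\geq 0$.

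By \eqref{eq:parts}, $M'$ is stable under $I$. Every $u\in H_s$ is a linear combination of $u_1,\ldots,u_\delta$ plus an element $x\in H_{s+1}$, and $x'=I((\partial x)')$ with $\partial x\in H_s$. Writing $H_s'$ for the image of $H_s$ in $W_s$, we get $H_s'\subset M'+IH_s'$. Iterating gives $H_s'\subset M'+W_{s+l}$ for all $l$. So $H_s'\subset M'$, which proves the claim.

For fixed $l$, the elements $I^lu_1',\ldots,I^lu_\delta'$ are linearly independent in $W_{s+l}/W_{s+l+1}$. Thus each graded piece of $M_s$, in degrees at least $s$, has dimension $\delta$. The subspace $I^lM_s$ is closed, is contained in $M_s\cap W_{s+l}$, and has the same graded pieces. (It is a $\KK$-subspace by the Leibniz rule.) Therefore
\[ M_s\cap W_{s+l}=I^lM_s. \]
Put $M:=M_a$. For $s\in S$ we have $M_s\subset M\cap W_s$, and comparing graded pieces once more gives
\begin{equation}\label{eq:shift}
 M_s=I^{s-a}M.
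\end{equation}

{\bf Step 2: $M$ is stable under $D_0$, $D_1$ and $\partial_j$, for $1<j<r$.} The operators $D_0$ and $D_1$ preserve $H_a$ by Lemma \ref{lem:structure}(ii). They preserve $M$ by \eqref{eq:commute}.

Fix $j$ with $1<j<r$. By Lemma \ref{lem:structure}(i), sending $u$ to the polar part of $\partial_ju$ at $b_j$ defines a $\KK$-linear map
\[ H_a\longrightarrow(z-b_j)^{-1}E_j'/E_j'. \]
Its kernel $H^{(j)}$ has codimension at most $m_j-1$, which is smaller than the number of elements of $S$. Hence there is an $s\in S$ for which $H^{(j)}\cap H_s$ surjects onto $H_s/H_{s+1}$. For this $s$ we may choose $u_1,\ldots,u_\delta$ in $H^{(j)}\cap H_s$. Then $\partial_ju_1,\ldots,\partial_ju_\delta$ are global sections of $\cE$, and they lie in $H_s$. By Step 1 and \eqref{eq:commute}, we get $\partial_jM_s\subset M_s$. Since $I$ is injective and commutes with $\partial_j$, it follows from \eqref{eq:shift} that $\partial_jM\subset M$.

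{\bf Step 3: $M$ is stable under multiplication by $z$.} Let $M^+:=IM=M\cap W_{a+1}$, so that $\partial M^+=M$. By Step 2, the operators
\[ \partial_z=D_0-\sum_{j<r}\partial_j \quad\text{and}\quad z\partial_z=D_1-\sum_{j<r}b_j\partial_j \]
both map $M^+$ into $M$. By \eqref{eq:leading}, the map $\partial_z:M^+\to M$ is injective on the graded pieces, which all have dimension $\delta$. It is therefore bijective, and
\[ zM=z\partial_zM^+\subset M. \]

Being closed, $M$ is thus a $\KK[[w]]$-submodule of $E_1'$. Comparing graded pieces gives $wM=M^+$, so $M$ has rank $\delta$, and $M[w^{-1}]$ is stable under $\partial_z$. Consequently
\[ \{u\in L \mid u'\in M[w^{-1}]\} \]
is a $\KK(z)$-subspace of $L$ stable under $\partial_z$. It contains $H_a\neq0$, and it is proper because $\delta<\nu$. This contradicts Lemma \ref{lem:irr}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
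By Lemma \ref{lem:full}, we have $\delta_s\leq\nu-1$ for all $s\geq0$. Then \eqref{eq:sum} and Lemma \ref{lem:window} give
\[ h^0(\cE)\leq(\nu-1)+(m_{r-1}-1)\sum_{\delta=1}^{\nu-1}\delta\leq m_{r-1}\binom{\nu}{2}=N. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Lemma \ref{lem:KS} and Serre duality,
\[ \phi(\cH)=h^0(\cN(2))=h^1(\cN^\vee(-4)), \qquad c(\cH)=h^1(\cN(2))=h^0(\cN^\vee(-4)). \]
Suppose that both numbers are positive. Proposition \ref{prop:gap}, applied to each of the two bundles, shows that both are at most $N$. By \eqref{eq:index}, this forces $|r-3g-n|\leq N-1$. Hence $\cH$ has the expected number of moduli whenever $|r-3g-n|\geq N$, which proves (i) and (ii).
\end{proof}

\end{document}
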